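# A Counting Proof of Recovery for Greedy Streaming Graph Partitioning

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The arg max Greedy algorithm partitions a graph in one pass, sending each vertex to the partition that holds most of its earlier neighbors. Stanton's theorem says that on a random graph with planted components, it keeps each component together and the loads balanced. We give an elementary proof that uses no urn theorems. Each step away from a component's leading partition gains a fixed factor when read backwards, and there are only polynomially many states, so such steps are rare. Balance follows by symmetry. The proof needs only $p\ge 2lq$, where $l$ is the number of components and $p,q$ are the internal and external edge probabilities. We also correct the density condition: if $p$ may shrink with $n$, the internal degree must be of order $\log^2 n$, not $\log n$.

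## 1. INTRODUCTION

A graph that is loaded onto $k$ machines must be partitioned as it is read. Stanton and Kliot [13] found experimentally that a greedy rule does this well. Stanton [12, Theorem 5] offered an explanation: for a random graph with $l$ planted components of size $m$, streamed in random order, arg max Greedy recovers the components if

$$l>k\log k,\qquad p>\frac{2\log n}{m},\qquad p>3(k+\sqrt k+1)\,lq,\qquad q=O\big((k^{2.4}\log l)^{-1}\big). \tag{1}$$

Lemmas 6 and 7 of [12] say what recovery means. As the graph grows, each component ends up almost entirely in one partition, and the loads stay below $(1+\epsilon)n/k$ for a slack $\epsilon$ depending on $p$, $l$ and $k$.

The argument in [12] couples one component with a Polya urn and passes from two partitions to $k$ by induction. It then controls external edges through Chernoff bounds and urn convergence rates, and ends with a balls-and-bins estimate.

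*Contributions.*

We replace the coupling, the induction and the convergence rates by one count, which treats all components and partitions at once. It shows that the expected fraction of misplaced vertices is $O(k\log m/\sqrt{pm})$. A martingale argument then bounds the loads. Of the conditions in (1), we use only the third, weakened to $p\ge2lq$.

Two points of scope should be clear from the start. First, we prove the theorem for fixed $p,q,k,l$ and $n\to\infty$, the setting of the urn limits in [12]. If $p$ may shrink to the bound in (1), the statement is false (Theorem 1). Our concentration bound still holds for varying parameters, and it reaches the correct density threshold.

Second, our slack is a function of $p,l,k$ that tends to zero as $l$ grows, but slowly. We do not claim the particular balls-and-bins value suggested inside the proof of [12, Lemma 7].

## 2. RELATED WORK

The closest work is [12], and we use the numbering of its arXiv version. It relies on the urn limits of Chung, Handjani and Jungreis [2], the rates of Drinea, Frieze and Mitzenmacher [4], and the load bounds of Raab and Steger [11]. The last of these require the components to choose partitions independently, which they do not. For example, when $p=1$ and $q=0$, the first two components to appear always choose different partitions. We use none of these results and no lemma of [12].

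Tsourakakis [14] recovers planted partitions in a stream with a different algorithm, based on walks of length two. Alistarh, Iglesias and Vojnović [1] study a hypergraph version of the problem. We know of no other proof of Stanton's theorem.

The usual way to show that a reinforced process leaves a tie is stochastic approximation, as in Pemantle [10]. Our count instead follows the familiar principle that dynamics which expand volume cannot stay in a small set. Its comparison of forward and backward path weights resembles the entropy production identities of Crooks [3]. The balance proof adapts the martingale and Gronwall method of Kurtz [8] and Wormald [15], and inequality (6) is a discrete Skorokhod reflection estimate.

## 3. NOTATION AND DEFINITIONS

*Graph Models.*

We use the planted partition model [9]. There are $n=lm$ vertices in components $C_1,\dots,C_l$ of size $m$. Edges appear independently, with probability $p$ inside a component and $q\le p$ between components. Throughout, $k,l,m\ge2$, $0<p\le1$, and logarithms are natural.

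*Probability Distributions.*

We write $B(N,p)$ for a binomial variable. A nonnegative sequence on $\mathbb Z$ is *log-concave* if its support is an interval and $a_r^2\ge a_{r-1}a_{r+1}$ for all $r$.

### 3.1 Sums of Bernoulli Variables

FACT 1 (SEE [7]). *Log-concavity is preserved by pointwise products, and by convolution with a finitely supported log-concave sequence. In particular, a sum of independent Bernoulli variables has a log-concave mass function and a log-concave distribution function.*

FACT 2 (JOGDEO AND SAMUELS [6]). *If $Y$ is a sum of independent Bernoulli variables, not necessarily identically distributed, then $\Pr[Y\le\lceil \mathbf EY\rceil]\ge1/2$.*

### 3.2 The Streaming Model

Vertices arrive in uniformly random order and are placed permanently in one of the partitions $P_1,\dots,P_k$. Each partition has capacity $(1+\epsilon)n/k$, and we call $\epsilon$ the *slack*.

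**Algorithm (arg max Greedy).** The score $S_j$ of $P_j$ is the number of neighbors that the arriving vertex has in $P_j$, or $0$ if $P_j$ is full. If some score is positive, choose a partition of largest score. Otherwise choose one of smallest load. Break ties uniformly at random.

The *free run* is the same algorithm without capacities. If its final loads are all below capacity, the two runs coincide.

After $t$ arrivals, let $X_{ij}(t)$ be the number of vertices of $C_i$ in $P_j$. Write $n_i(t)=\sum_jX_{ij}(t)$ and $L_j(t)=\sum_iX_{ij}(t)$. The *home* of $C_i$ is a partition maximizing $X_{ij}(t)$. Vertices placed outside the home of their component are *misplaced*, and $M(t)$ is their total number.

The algorithm *recovers the components with probability at least $\alpha$* if $\liminf_n\Pr[M(n)\le\delta m]\ge\alpha$ for every fixed $\delta>0$. On this event, every component has a $1-\delta$ fraction of its vertices in one partition.

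FACT 3. *Let $A_i(t)=\max_{u\le t}|n_i(u)-u/l|$. Then $\mathbf EA_i(t)=O(\sqrt{t/l})$ and $\mathbf E(1-p)^{n_i(t)}\le e^{-pt/l}$.*

For $t\le n/2$, the first bound is Doob's $L^2$ inequality for the martingale $(n_i(u)-u/l)/(n-u)$. Reversing the stream covers the second half. The second bound holds because sampling with replacement can only increase the mean of a convex function of the sum [5, Theorem 4].

## 4. LOWER BOUNDS

Two obstructions determine the form of the theorem. Neither is used in its proof.

THEOREM 1. *Let $k=2$ and $q=0$, fix $l$, and suppose $pm=o(\log^2n)$. With probability $1-o(1)$, each partition receives $(1/2+o(1))m$ vertices of every component. This holds in the free run and for every fixed slack $\epsilon>0$.*

The calculation is in the Appendix. The choice $l=3$, $p=3\log n/m$ satisfies all of (1), so those conditions are insufficient when $p$ varies with $n$.

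THEOREM 2. *Fix $k$, $l$, $p\ge q>0$ and $0<\epsilon<k-1$. The probability that recovery fails stays bounded away from zero as $n\to\infty$.*

PROOF. Whatever the order, with probability at least $\prod_{u\ge1}(1-(1-q)^u)>0$ every vertex but the first has an earlier neighbor. One partition then takes every vertex until it is full. With probability $1-o(1)$, those vertices make up a fraction $(1+\epsilon)/k+o(1)$ of each component. This fraction is bounded away from $0$ and $1$. □

So with a binding capacity, the failure probability can vanish only as $l$ grows.

## 5. ANALYSIS OF THE ALGORITHM ON RANDOM GRAPHS

### 5.1 The Algorithm as a Random Process

Until the last paragraph of the proof we study the free run, revealing the edges to earlier vertices as each vertex arrives. In state $X=x$, a vertex of $C_i$ has independent scores

$$S_j\sim B(x_{ij},p)+B(L_j-x_{ij},q),\qquad \mu_{ij}:=\mathbf ES_j=p\,x_{ij}+q\,(L_j-x_{ij}).$$

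The *leader* of $C_i$ is the partition maximizing $\mu_{ij}$, with ties going to the smallest index. A vertex is a *stray* if it does not join the current leader of its component. It is a *root* if it has no earlier neighbor.

Let $v_{ij}(x)$ be the probability that a uniformly chosen maximizer of the scores is $j$. Then $\sum_jv_{ij}(x)=1$. The algorithm departs from this rule only at roots, so it chooses $P_j$ with probability at most $v_{ij}(x)+(1-p)^{n_i}$.

### 5.2 Result and Proof Outline

Put $\psi(s)=k\log s/\sqrt{ps}$. Constants in $O(\cdot)$ are absolute, except in the proof of Lemma 4 and in the Appendix.

THEOREM 3. *Suppose $p\ge2lq$.*

*(a) In the free run, $\mathbf EM(n)=O(n\,\psi(m))$. Hence for fixed $k$ and $l$, the free run recovers the components with probability $1$ whenever $pm/\log^2n\to\infty$, and in particular whenever $p$ is fixed.*

*(b) There is a function $\eta=\eta(p,l,k)$, tending to $0$ as $l\to\infty$, with the following property. For fixed $p,q,k,l$ and any slack $\epsilon>0$, arg max Greedy recovers the components with probability at least $1-\eta/\epsilon$.*

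Thus for every $l$, slack $\eta/\delta$ gives failure probability at most $\delta$. For fixed $p$ and $k$, the slack and the failure probability can both be made arbitrarily small by taking $l$ large.

Lemmas 1 and 2 show that strays are rare. Lemma 3 deduces that leaders stop changing, which gives (a). The proportions of the loads are then essentially settled after a bounded number of arrivals per component. Lemma 4 shows that they are balanced at that time, which gives (b).

### 5.3 Concentration of the Components

Let $x+e_{ij}$ be the state $x$ with one more vertex of $C_i$ in $P_j$.

LEMMA 1. *Always $v_{ij}(x+e_{ij})\ge v_{ij}(x)$. If $P_j$ is not the leader of $C_i$, and $\sum_h\mu_{ih}\le\sigma^2$ with $\sigma\ge1$, then*

$$v_{ij}(x+e_{ij})\ge\Big(1+\frac p{42\sigma}\Big)v_{ij}(x).$$

PROOF. In state $x$, let $W=\max_{h\ne j}S_h-S_j$ and $\Phi(r)=\Pr[W\le r]$. The new vertex adds $1$ to $S_j$ with probability $p$. This never hurts $j$, and when $W=0$ it raises the chance of $j$ from at most $1/2$ to $1$. So

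$$v_{ij}(x+e_{ij})-v_{ij}(x)\ge\tfrac p2\Pr[W=0],\qquad v_{ij}(x)\le\Phi(0).$$

It suffices to show that $\gamma=\Pr[W=0]/\Phi(0)$ is at least $1/(21\sigma)$, assuming $\Phi(0)>0$.

Let $P_a$ be the leader. The variable $S_j+(L_a-S_a)$ is a sum of independent Bernoulli variables with mean at most $L_a$. Fact 2 gives $\Phi(-1)\le\Pr[S_j>S_a]\le1/2$. So the least integer $r$ with $\Phi(r)>1/2$ is nonnegative.

Next, $W$ differs from a constant by at most $|S_j-\mu_{ij}|+\max_{h\ne j}|S_h-\mu_{ih}|$, which has second moment at most $2\sigma^2$. Hence $W$ lies in some interval of length $6\sigma$ with probability at least $7/9$. This interval starts at or before $r$, so $\Phi(r-1+d)\ge7/9$ for $d=\lfloor6\sigma\rfloor+1\le7\sigma$.

Finally, $\Phi(z)=\sum_y\Pr[S_j=y]\prod_{h\ne j}\Pr[S_h\le y+z]$ is log-concave by Fact 1. So $\Phi(z-1)/\Phi(z)$ is nondecreasing for $z\ge0$, and

$$1-d\gamma\le(1-\gamma)^d=\Big(\frac{\Phi(-1)}{\Phi(0)}\Big)^d\le\frac{\Phi(r-1)}{\Phi(r-1+d)}\le\frac{1/2}{7/9}<\frac23 .$$

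Thus $\gamma\ge1/(3d)\ge1/(21\sigma)$. □

The next lemma is the heart of the proof.

LEMMA 2. *Let $t\le n$ and $s=t/l\ge2$. The expected number of strays among the first $t$ vertices is $O(t\,\psi(s))$.*

PROOF. Assume $ps\ge1$, and assume that $t_0=\lceil(l/p)\log s\rceil$ is less than $t$. Otherwise the bound is trivial. *Mark* a stray if it arrives after time $t_0$ and at most $s$ vertices of its component precede it. The unmarked strays number at most $t_0+\sum_iA_i(t)$, which has mean $O(t\psi(s))$.

At a marked step the mean scores sum to at most $ps+qt\le2ps$. Lemma 1 then gives a gain of at least $1+\theta$, where $\theta=\sqrt{p/s}/60$.

Condition on the stream order. Let $N_u$ count the marked strays up to time $u$, and define

$$\rho_u(x)=\mathbf E\big[(1+\theta)^{N_u}\,\mathbf 1\{X(u)=x\}\big].$$

Then $\rho_{t_0}\le1$. Suppose that vertex $u>t_0$ belongs to $C_i$, and put $r_u=(1-p)^{n_i(u-1)}$. The step from $x-e_{ij}$ to $x$ has probability at most $v_{ij}(x-e_{ij})+r_u$. By Lemma 1, this is at most $v_{ij}(x)+2r_u$, even after multiplying by $1+\theta$ for a marked step. Since $\sum_jv_{ij}(x)=1$,

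$$\rho_u(x)\le\sum_{j:\,x_{ij}>0}\big(v_{ij}(x)+2r_u\big)\rho_{u-1}(x-e_{ij})\le(1+2kr_u)\max_y\rho_{u-1}(y).$$

At time $t$ there are at most $\prod_i(n_i(t)+1)^k\le(s+1)^{kl}$ states. Summing over them and applying Jensen's inequality gives

$$\log(1+\theta)\;\mathbf E[N_t\mid\text{order}]\le kl\log(s+1)+2k\sum_{u>t_0}r_u. \tag{2}$$

The last sum is at most $\sum_i(1-p)^{n_i(t_0)}/p$. By Fact 3, its mean is at most $l/(ps)\le l$. Hence $\mathbf EN_t=O(kl\log s/\theta)=O(t\psi(s))$. □

LEMMA 3. *Let $t\le n$ and $s=t/l\ge2$. Then $\mathbf EM(t)=O(t\,\psi(s))$.*

PROOF. Fix $i$. Let $N$ be the number of strays of $C_i$ up to time $t$, and write $A=A_i(t)$. Consider the gap between the two largest of $\mu_{i1},\dots,\mu_{ik}$, which starts at $0$. A non-stray of $C_i$ raises it by $p$. A stray of $C_i$ lowers it by at most $p$. Any other vertex lowers it by at most $q$.

Let $u\le t$ be the last step at which the leader of $C_i$ changes, or $0$ if there is none. Just after that step the gap is at most $p$, so

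$$p\ge p\,(n_i(u)-2N)-qu.$$

Also $qu\le pu/(2l)\le p\,(n_i(u)+A)/2$. Together these give $n_i(u)\le4N+A+2$.

All later non-strays of $C_i$ join the same partition. So at most $5N+A+2$ vertices of $C_i$ are misplaced. Sum over $i$ and apply Lemma 2 and Fact 3. □

Taking $t=n$ and applying Markov's inequality proves Theorem 3(a).

### 5.4 Capacity Constraints

The components do not choose their homes independently. What we use instead is that the rule treats all partitions alike, and that roots, which go to a least loaded partition, cannot create much imbalance on their own.

LEMMA 4. *Let $s$ be an integer with $2\le s\le m/2$, and let $T=sl$. Then $\mathbf E\sum_j|L_j(T)/T-1/k|\le K/\sqrt l$, where $K$ depends only on $k$ and $s$.*

PROOF. Constants here may depend on $k$ and $s$, all times are at most $T$, and we may assume $l\ge4$.

Call the row $X_i\in\mathbb N^k$ the *profile* of $C_i$, and write $|x|$ for the sum of a profile $x$. A function $f(x,j)$ with values in $[-1,1]$ is *odd* if $f(\tau x,\tau j)=-f(x,j)$ for some fixed transposition $\tau$ of the partitions. Define odd functions $g(x)$ in the same way.

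Let $F(t)=\sum_{u\le t}f(x_u,j_u)$, where $x_u$ is the profile of the component of vertex $u$ just before it is placed, and $j_u$ is its partition. Measure asymmetry by

$$\phi(t)=\sup_{f\text{ odd}}\mathbf E\max_{u\le t}|F(u)|.$$

The choice $f=\mathbf 1\{j=a\}-\mathbf 1\{j=b\}$ gives $F=L_a-L_b$. For odd $g$ we have $g(0)=0$, and the choice $f=(g(x+e_j)-g(x))/2$ telescopes. Therefore

$$\mathbf E\sum_j|L_j(t)-t/k|\le k\phi(t),\qquad \mathbf E\Big|\sum_ig(X_i(t))\Big|\le2\phi(t). \tag{3}$$

We will show that

$$\phi(t)=O(\beta_t),\qquad\text{where }\ \beta_t=\sqrt l+\frac1l\sum_{u<t}\phi(u). \tag{4}$$

Induction on $t$ then gives $\phi(T)=O(\sqrt l)\,(1+O(1/l))^{T}=O(\sqrt l)$, and (3) finishes the proof.

Split $F$ into its non-root and root terms. In each part we may replace the terms by their conditional means. The error is a martingale with bounded increments, whose expected maximum is $O(\sqrt l)$ by Doob's inequality.

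*Non-roots.* Given the first $u$ steps, the next vertex lies in $C_i$ with probability $\frac m{n-u}(1-n_i/m)$, and $\frac m{n-u}\le\frac2l$. In each score, replace $B(L_j-X_{ij},q)$ by $B(\lfloor u/k\rfloor,q)$. Under the natural coupling, some score changes with probability at most

$$q\Big(\sum_j|L_j-u/k|+n_i+k\Big).$$

We have $q\le1/l$, and $n_i$ has conditional mean at most $2s$. By (3), this probability has mean $O((\phi(u)+1)/l)$.

After the replacement, the scores depend only on $u$ and the profile $X_i$, and they treat all partitions alike. So the conditional mean of the term is $\frac m{n-u}\sum_ig_u(X_i(u))$ for a deterministic odd function $g_u$. By (3), its expected absolute value is $O(\phi(u)/l)$. Summing over $u$,

$$\mathbf E\max_{u\le t}|F_{\text{non-root}}(u)|=O(\beta_t). \tag{5}$$

*Roots.* Write $L_j=R_j+Y_j$, where $R_j$ counts roots. The difference $R_a-R_b$ can increase only when $L_a\le L_b$, that is, when $R_a-R_b\le Y_b-Y_a$. Hence

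$$\Delta:=\max_{a,b,\;u\le t}|R_a(u)-R_b(u)|\le1+\max_{a,b,\;u\le t}|Y_a(u)-Y_b(u)|. \tag{6}$$

By (5), $\mathbf E\Delta=O(\beta_t)$.

Condition on the first $u$ steps, and on the next vertex being a root placed in $P_j$. It lies in $C_i$ with probability $\omega(X_i)/Z_u$, where

$$\omega(x)=\Big(1-\frac{|x|}m\Big)^{+}\Big(\frac{1-p}{1-q}\Big)^{|x|}\in[0,1],\qquad Z_u=\sum_i\omega(X_i(u)),$$

and $0^0=1$. So up to a martingale, the root part of $F(t)$ is

$$\sum_{u<t}\sum_jw_j(u)\big(R_j(u+1)-R_j(u)\big),\qquad w_j(u)=\frac1{Z_u}\sum_i\omega(X_i(u))\,f(X_i(u),j). \tag{7}$$

Here $|w_j|\le1$, and we set $w_j=0$ if $Z_u=0$.

Every $Z_u$ is at least the number of components unseen at time $T$. Each component is unseen with probability at least $(1-2/l)^{T}\ge16^{-s}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, all $Z_u$ are at least $16^{-s}l/2$, outside an event of probability $O(1/l)$. That event contributes $O(T/l)=O(1)$ to the expectation.

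Off that event, each $w_j$ moves by $O(1/l)$ per step, because a step changes only one profile. Its total variation is therefore $O(1)$. Summation by parts shows that replacing every $R_j$ by $R_1$ changes each partial sum of (7) by $O(\Delta)$. What remains is at most

$$\sum_{u<t}\Big|\sum_jw_j(u)\Big|=O\Big(\frac1l\Big)\sum_{u<t}\Big|\sum_ig(X_i(u))\Big|,\qquad g(x)=\frac{\omega(x)}k\sum_jf(x,j).$$

This $g$ is odd, so by (3) the right side has mean $O(\beta_t)$. Together with (5), this proves (4). □

*Proof of Theorem 3(b).* Let $2l\le t\le t'\le\min(2t,n)$. Let $h_j$ be the fraction of components whose home at time $t'$ is $P_j$. For every $u\le t'$,

$$\sum_j|L_j(u)-uh_j|\le2M(t')+\sum_iA_i(t').$$

Apply this at $u=t$ and at $u=t'$. Lemma 3 and Fact 3 give

$$\mathbf E\sum_j\big|L_j(t)/t-L_j(t')/t'\big|=O(\psi(t/l)).$$

Now sum along the times $T,2T,4T,\dots,n$, starting from Lemma 4. Since $\sum_{r\ge0}\psi(2^rs)=O(\psi(s))$, there is an absolute constant $c$ such that, for every integer $s$ with $2\le s\le m/2$,

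$$\mathbf E\sum_j|L_j(n)/n-1/k|\le c\,\psi(s)+K(k,s)/\sqrt l. \tag{8}$$

Let $\eta$ be $k$ times the infimum of the right side over all integers $s\ge2$. Choosing first $s$ and then $l$ large shows that $\eta\to0$ as $l\to\infty$.

By Markov's inequality, the free run reaches the capacity $(1+\epsilon)n/k$ with probability at most $\eta/\epsilon+o(1)$. Otherwise it coincides with arg max Greedy, and part (a) applies. □

The bounds in part (a) and in (8) are not asymptotic, so they also cover a growing number of components. If $p,k,\epsilon$ are fixed and $l,m\to\infty$ at any rates with $p\ge2lq$, then with probability $1-o(1)$ no partition fills and only $o(n)$ vertices are misplaced.

## 6. CONCLUSIONS AND FUTURE WORK

Concentration for arg max Greedy comes down to inequality (2). Each stray gains a factor of $1+\Omega(\sqrt{p/m})$, and the total gain is limited by the number of states. For fixed $k$ and $l$, this succeeds once $pm\gg\log^2n$, and Theorem 1 shows that this order cannot be lowered in general.

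The constant $K(k,s)$ in Lemma 4 grows quickly with $s$, so our $\eta$ is small only for large $l$. It would be interesting to determine the true order of the slack, including its dependence on $p$. Another question is whether the count extends to the load-weighted rule of [13], where adding a vertex to a partition can make that partition less attractive.

## APPENDIX

## A. CALCULATION FOR THEOREM 1

Constants here may depend on $l$. In the free run, put $D_i=X_{i1}-X_{i2}$ and $V=\sum_iD_i^2$. After $u<n$ steps, the next vertex lies in $C_i$ with probability $\pi_i=(m-n_i)/(n-u)$. In that case $D_i$ changes by $\pm1$, with mean

$$b_i-r_i\operatorname{sgn}\Big(\sum_hD_h\Big),\qquad b_i=\mathbf E\operatorname{sgn}(S_1-S_2),\quad r_i=(1-p)^{n_i}.$$

To bound $b_i$, add $|D_i|$ trials, one at a time, to the score with fewer trials. This makes $b_i$ zero. Each trial changes $b_i$ by at most $2p$ times the largest point probability of the other score. That score is binomial with at least $n_i/2$ trials, and $p\le1/2$ for large $n$. Hence

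$$|b_i|=O\big(p|D_i|/\sqrt{1+pn_i}\big).$$

The roots contribute $-2\operatorname{sgn}(\sum_hD_h)\sum_i\pi_ir_iD_i$ to the drift of $V$. This would be nonpositive if every $\pi_ir_i$ equaled $\bar r=(1-p)^{u/l}/l$. So it is at most

$$2\sum_i|\pi_ir_i-\bar r|\,|D_i|\le V/n+n\sum_i(\pi_ir_i-\bar r)^2.$$

Now $|\pi_ir_i-\bar r|\le\big(\frac1{n-u}+2p\big)|n_i-u/l|$, and $n_i$ has variance at most $n-u$. Therefore $\mathbf E(\pi_ir_i-\bar r)^2=O\big(\frac1{n-u}+p^2n\big)$.

Stop the process if some $n_i(u)$ falls below $u/l-n^{2/3}$. By Fact 3, this has probability $o(1)$. Until then $1+pn_i\ge(1+pu/l)/2$, because $pn^{2/3}=o(1)$. The stopped process therefore satisfies

$$\mathbf EV(u+1)\le\Big(1+\frac1n+O\Big(\frac p{\sqrt{1+pu}}\Big)\Big)\mathbf EV(u)+O\Big(\frac n{n-u}+p^2n^2\Big).$$

Over all $u<n$, the factors multiply to $\exp(O(1+\sqrt{pn}))=n^{o(1)}$, and the additive terms sum to $O(n\log^4n)$. So $\mathbf EV(n)\le n^{1+o(1)}$. With probability $1-o(1)$, every $|D_i(n)|$ is at most $n^{2/3}$. Both loads are then $n/2+o(n)$, so for a fixed positive slack the capacity is never reached. □
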